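\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\app}{\mathrm{app}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\low}{\mathrm{low}}

\title{Optimal asymptotics for Taylor dispersion in arbitrary shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solute of diffusivity $\nu$, carried along a pipe by a shear flow, eventually spreads with an effective diffusivity of order $1/\nu$. Beck, Chaudhary and Wayne justified this for $H^2$ flows and data in the weighted space $L^2(N+1)$, with a remainder of size $T^{-N/6-1/12}$ in $L^2$, where $T=\nu t$. For the same data we obtain a remainder of size $T^{-(N+1)/2}$, and we show that no finite-dimensional approximation does better. The expansion holds to all orders, in every $L^p$ with $1\le p\le\infty$, uniformly in $\nu$, and for flows that may be discontinuous and unbounded. Once time is measured in units of an explicit quantity $T_*$, the constants depend only on the cross section. Up to such constants, $T_*$ is exactly the time at which Taylor dispersion sets in, and its finiteness is necessary for convergence in the $L^1$ operator norm. The main tool is an inequality, valid for every integrable flow, by which decay at one wavenumber forces smoothing and decay at all sufficiently larger ones.
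\end{abstract}

\section{Introduction}

Dye released into a fluid moving along a pipe spreads far more quickly than molecular diffusion alone would allow. Taylor \cite{Taylor} explained this by the interplay of shear and transverse diffusion, and Aris \cite{Aris} computed the resulting diffusivity for general pipes. The approach to the Gaussian profile was later described by formal expansions \cite{Chatwin,MR}. A rigorous theory, with constants independent of the molecular diffusivity, is due to Beck, Chaudhary and Wayne \cite{BCW}. The purpose of this paper is to find the optimal form of their theorem, as regards the rate, the norm, the class of flows, and the time at which the asymptotics take over. Other related work is discussed at the end of this section.

In a frame moving with the mean flow, the concentration satisfies
\begin{equation}\label{E:orig}
u_t=\nu\Delta_{x,y}u-v(y)u_x,\qquad x\in\R,\quad y\in\Omega\subset\R^d,
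\end{equation}
with Neumann boundary conditions. The cross section $\Omega$ is a bounded connected Lipschitz domain; $d=2$ is a pipe and $d=1$ is a planar channel. We normalize the measure $\mathrm dy$ to have mass one and write $\av{g}=\int_\Omega g\rmd y$. Throughout, the profile $v$ (called $A\chi$ in \cite{BCW}) is a real, nonzero element of $L^1(\Omega)$ with $\av v=0$. In the variables $X=\nu x$, $T=\nu t$ the equation becomes
\begin{equation}\label{E:scaled}
u_T=\nu^2u_{XX}+\Delta u-v(y)u_X,\qquad u(\cdot,0)=f,
\end{equation}
where $\Delta$ is the Neumann Laplacian of $\Omega$. We allow any $\nu\ge0$ in \eqref{E:scaled}. Let $\psi_n$ be the real orthonormal eigenfunctions of $-\Delta$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$. The Taylor diffusivity is
\[
\nu_{td}=\nu^2+D,\qquad D=\sum_{n\ge1}\frac{\av{v\psi_n}^2}{\mu_n}\in(0,\infty].
\]

A second quantity governs how soon this diffusivity is observed. Let $Y$ be reflecting Brownian motion in $\Omega$ with generator $\Delta$, and let $\E_y$ denote expectation when $Y_0=y$. Set
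\begin{equation}\label{E:ell}
F_T=\int_0^Tv(Y_s)\rmd s,\qquad \ell^2=\sup_{0\le T\le1}\ \operatorname*{ess\,sup}_{y\in\Omega}\ \E_yF_T^2,\qquad T_*=\frac{\ell^2}{D}.
\end{equation}
Thus $\ell$ is the largest root-mean-square distance that the flow carries a particle in one unit of time, and $T_*$ is the time that Taylor diffusion needs to cover that distance.

The expected asymptotics can be read off in Fourier space. For small $k$, the leading eigenvalue of $\Delta-\rmi kv$ has the form $\lambda(k)=-Dk^2+\rmi rk^3+\dots$. Hence $\hat u(k,T)$ should be close to $e^{-\nu_{td}k^2T}$ times a power series in $k$ and $T$, made up of monomials $T^ak^b$ with $b\ge3a$. The relevant wavenumbers have size $T^{-1/2}$, so such a monomial has size $T^{-(b-2a)/2}$. We call $b-2a$ its \emph{order}. The approximate solution of \cite{BCW} truncates the series according to the degree $b$. This discards powers of $rTk^3$ that decay comparatively slowly, and it is the source of the exponent $N/6$. We truncate according to the order, as in Chatwin's formal series \cite{Chatwin}.

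Two difficulties stand between this observation and an optimal theorem. The first concerns the norm. As $\nu\to0$, fixed data for \eqref{E:orig} concentrate in the variable $X$, and the natural norm that remains bounded is that of $L^1$. However, \eqref{E:scaled} need not be smoothing when $\nu=0$: if $v$ is constant on an open set, the solution from a point source retains a singular part forever. Mode-by-mode $L^2$ estimates do not control the mass of that part. The second difficulty is that we want constants that do not depend on $v$, whose regularity is therefore unavailable.

Both are resolved by the same idea. Increasing the wavenumber from $k$ to $k+\eta$ has the same effect, up to an error $O(\eta/k)$, as letting the solution run for a slightly longer time. Consequently, the particle paths whose displacements over two consecutive time intervals differ contribute a smooth component to the solution, whatever $v$ may be. The remaining paths lose mass at a rate that can be read off from the single wavenumber $\eta$.

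The paper is organized as follows. The results are stated in \S\ref{S:setup}. In \S\ref{S:low} we expand the low wavenumber part of the solution. In \S\ref{S:rem} we carry out the splitting of paths just described and show that the rest of the solution is exponentially small in every $L^p$. Optimality is the subject of \S\ref{S:opt}.

We close this section with the relation to earlier rigorous work. Coti Zelati and Gallay \cite{CZG} obtained optimal $L^2$ decay rates for individual Fourier modes, assuming continuity of $v$ in the Taylor regime and nondegeneracy in the enhanced dissipation regime. See \cite{BCZ} for the latter regime, \cite{CH,LZ} for time-dependent flows and unbounded cross sections, and \cite{XM} for reduced models. For one fixed smooth profile and $p=2$, the decay of high wavenumbers that we need is already in \cite{BCW}, and in that case our gain comes from the choice of approximate solution. Gardner, Liss and Mattingly \cite{GLM} proved enhanced dissipation in total variation, and hence in all $L^p$, for piecewise smooth shears on the torus with finitely many critical points.

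On the probabilistic side, Taylor dispersion is a central limit theorem for $F_T$ \cite{GB}, and the condition $D<\infty$ is that of Kipnis and Varadhan \cite{KV}. Berry--Esseen bounds for distribution functions, and first-order expansions under a nonlattice condition, are proved in \cite{FHL}. Higher-order expansions under nondegeneracy of the Malliavin covariance are proved in \cite{KY}. Our \S\ref{S:low} is a quantitative version of the classical Nagaev--Guivarc'h spectral method \cite{HH}, combined with the moment expansion of \cite{DZ}. Splitting a law into a smooth part and a part of small mass is also a classical device, going back to Doeblin and Prokhorov. To our knowledge, the construction of such a splitting in \S\ref{S:rem}, which uses no regularity or nondegeneracy of $v$, is new.

\section{Set-up and statement of main results}\label{S:setup}

We write $\|\cdot\|_p$ for the norm of $L^p(\R\times\Omega)$ and $\|\cdot\|_{p\to p}$ for the corresponding operator norm. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$, or the operator norm on that space. As in \cite{BCW}, $\|f\|_{L^2(m)}=\|(1+X^2)^{m/2}f\|_2$. Let $S_\nu(T)$ be the solution operator of \eqref{E:scaled}, let $\Pi g=\av g$, and let $M=\iint f\rmd X\rmd y$. Unless otherwise stated, \emph{$C$ and $c$ are positive constants that depend only on $\Omega$}.

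The operators $G_n(T)$ and the function $u_\app$ below are defined in \eqref{E:Gn}--\eqref{E:uapp}. The first of them is $G_0(T)=e^{\nu_{td}T\partial_X^2}\Pi$. The function $u_\app(T)$ is a finite sum of Hermite functions of $X/\sqrt T$ with coefficients depending on $y$, and it lies in a space of dimension at most $N+1$ that does not depend on $f$.

\begin{Theorem}\label{T:main}
Suppose that $D$ and $\ell$ are finite. Then the following hold for all $\nu\ge0$, all integers $N\ge0$, all $1\le p\le\infty$, and all $T\ge T_*$.
\begin{enumerate}
\item The solution operator satisfies
\[
\Big\|S_\nu(T)-\sum_{n=0}^NG_n(T)\Big\|_{p\to p}\le\Big(\frac{C(N+1)T_*}{T}\Big)^{\frac{N+1}2}+Ce^{-cT/T_*}.
\]
\item If $f\in L^p$ and $(1+|X|)^Nf\in L^1$, then $u=u_\app+u_\rem$, where
\[
\|u_\rem(T)\|_p\le\frac{(C(N+1))^{\frac{N+1}2}}{(DT)^{\frac12(1-\frac1p)}}\iint\omega^N\min\{1,\omega\}\,|f|\rmd X\rmd y+Ce^{-cT/T_*}\|f\|_p,
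\qquad \omega=\frac{\ell+|X|}{\sqrt{DT}}.
\]
\end{enumerate}
\end{Theorem}

By Lemma \ref{L:basic}, the hypothesis holds whenever $v\in L^q(\Omega)$ with $q\ge1$ and $q>d/2$. In a pipe this means any $q>1$.

\begin{Corollary}\label{C:L2}
Suppose that $D$ and $\ell$ are finite, $m>N+\frac12$, and $m\ne N+\frac32$. There is a constant $C'$, independent of $\nu$ and $f$, such that
\[
\|u_\rem(T)\|_2\le C'\,T^{-\min\{\frac m2,\frac{2N+3}4\}}\|f\|_{L^2(m)},\qquad T\ge T_*.
\]
In particular, for $f\in L^2(N+1)$ the remainder is $O(T^{-(N+1)/2})$.
\end{Corollary}

\begin{proof}
Apply the Cauchy--Schwarz inequality in Theorem \ref{T:main}(ii). Splitting the integral at $|X|=\sqrt T$ gives $\int\omega^{2N}\min\{1,\omega^2\}(1+X^2)^{-m}\rmd X=O(T^{-N-1}+T^{1/2-m})$.
\end{proof}

The bound in \cite[Theorem 1]{BCW}, for the same data and $v\in H^2(\Omega)$, is $O(T^{-N/6-1/12})$. Returning to the original variables, with $N=0$ and $p=1$, we obtain the following. (For $\nu t\le T_*$ the estimate is trivial.)

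\begin{Corollary}\label{C:orig}
Suppose that $D$ and $\ell$ are finite. For all $\nu,t>0$, a solution of \eqref{E:orig} with total mass $M$ satisfies
\[
\bigg\|u(t)-\frac{M}{\sqrt{4\pi(\nu+D/\nu)t}}\,e^{-\frac{x^2}{4(\nu+D/\nu)t}}\bigg\|_{L^1}\le\frac{C}{\sqrt{D\nu t}}\iint(\ell+\nu|x|)\,|u(x,y,0)|\rmd x\rmd y .
\]
\end{Corollary}

\begin{Remark}
The Gaussian in Corollary \ref{C:orig} has $L^2$ norm of order $\nu^{1/2}(\nu t)^{-1/4}$. An $L^2$ error of order $(\nu t)^{-3/4}$, as in \cite{BCW}, is small in comparison only when $\nu t\gg1/\nu$. Corollary \ref{C:orig} gives a small relative error as soon as $\nu t\gg T_*$, however concentrated the source is.
\end{Remark}

\begin{Remark}
If $N+1$ is chosen close to $T/(eCT_*)$, the error in Theorem \ref{T:main}(i) is exponentially small in $T/T_*$. Similarly, for data supported in $|X|\le\ell$, a suitable $N$ proportional to $T/T_*$ makes the error in (ii) exponentially small.
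\end{Remark}

The next theorem shows that the hypothesis, the time scale and the rates cannot be improved. It also determines the exact size of the remainder used in \cite{BCW}.

\begin{Theorem}\label{T:opt}
Suppose that $D<\infty$.
\begin{enumerate}
\item Let $T_0\ge1$. If $\|S_0(T)-e^{DT\partial_X^2}\Pi\|_{1\to1}\le\frac1{10}$ for all $T\ge T_0$, then $\ell<\infty$ and $T_0\ge cT_*$.
\item Let $m\ge0$ and let $n\ge1$ be an integer. There is $c'=c'(D,m,n)>0$ with the following property. For all $0\le\nu\le1$, all $T\ge1/D$, and every $n$-dimensional subspace $V\subset L^2(\R\times\Omega)$, some $f\neq0$ in $L^2(m)$ satisfies
\[
\operatorname{dist}_{L^2}(S_\nu(T)f,V)\ge c'\,T^{-\min\{\frac m2,\frac{2n+1}4\}}\|f\|_{L^2(m)}.
\]
\item Let $v$ be bounded, $0\le\nu\le1$, and $f\in L^2(m)$ with $m>N+\frac32$. Put $n=\lceil(N+1)/3\rceil$. Then the remainder defined in \cite{BCW} is $O(T^{-1/4-n/2})$ in $L^2$. If $Mr\ne0$, it is also bounded below by a positive multiple of $T^{-1/4-n/2}$ for large $T$.
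\end{enumerate}
\end{Theorem}

Part (ii) with $n=N+1$ matches Corollary \ref{C:L2}. With $m=N+1$ and arbitrary $n$, it shows that no finite-dimensional approximation beats $T^{-(N+1)/2}$. The number $r$ is given in \eqref{E:r}. It is nonzero for Poiseuille flow, so by (iii) the factor $1/6$ in \cite{BCW} cannot be improved without changing the approximate solution.

\begin{Remark}
By Theorems \ref{T:main}(i) and \ref{T:opt}(i), the onset time of Taylor dispersion lies between $cT_*$ and $CT_*$ for every flow. In a planar channel $c\le T_*\le C$ by Lemma \ref{L:basic}, so the onset time is comparable to one for all profiles. This fails when $d\ge2$, even for smooth profiles. Indeed, if $v=-\Delta\Phi$ with $\av\Phi=0$, then $D=\|\nabla\Phi\|^2$ and $\E_yF_1=(\Phi-e^\Delta\Phi)(y)$. Hence $\ell\ge\|\Phi\|_{L^\infty}-C\sqrt D$, and $H^1$ does not embed in $L^\infty$.
\end{Remark}

Finally, if one asks only for convergence of each individual solution, the exact condition is that the Taylor diffusivity be finite.

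\begin{Theorem}\label{T:iff}
\begin{enumerate}
\item If $D<\infty$, then for every $f\in L^1$,
\[
\lim_{T\to\infty}\ \sup_{\nu\ge0}\ \big\|S_\nu(T)f-M(4\pi\nu_{td}T)^{-1/2}e^{-X^2/(4\nu_{td}T)}\big\|_1=0.
\]
\item Conversely, suppose that $\|S_\nu(T)f-M(4\pi\sigma T)^{-1/2}e^{-X^2/(4\sigma T)}\|_1\to0$ for some $\nu\ge0$, some $\sigma>0$, and some $f\in L^1$ that is independent of $y$ and has $M\ne0$. Then $D<\infty$.
\end{enumerate}
\end{Theorem}

\subsection{Preparation of the equation}

We use two standard facts about bounded Lipschitz domains \cite{Davies,BH}. The Neumann heat kernel satisfies
\begin{equation}\label{E:heat}
0\le p_T(y,y')\le C(1+T^{-d/2}),
\end{equation}
and it is the transition density of the continuous reversible Markov process $Y$. We write $\PP_y$ for the law of $Y$ started at $y$, and $\PP,\E$ when $Y_0$ is uniformly distributed. Since $\E\int_0^T|v(Y_s)|\rmd s=T\|v\|_{L^1}$, the process $F$ is well defined and continuous under $\PP_y$ for a.e.\ $y$.

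The solution operator is
\begin{equation}\label{E:FK}
S_\nu(T)=e^{\nu^2T\partial_X^2}S(T),\qquad S(T)f(X,y)=\E_yf(X-F_T,Y_T).
\end{equation}
For bounded $v$ this is the Feynman--Kac formula. For $v\in L^1$ we take it as the definition; it is the limit of the solutions for bounded profiles converging to $v$ in $L^1$. The semigroup $S(T)$ preserves positivity and mass, and it is a contraction on every $L^p$. By reversibility, its transpose is its conjugate by the reflection $X\mapsto-X$.

With $\hat f(k)=\int e^{-\rmi kX}f\rmd X$, the operator $S(T)$ is the Fourier multiplier
\begin{equation}\label{E:K}
K(k,T)g(y)=\E_y\big[e^{-\rmi kF_T}g(Y_T)\big],
\end{equation}
which equals $e^{T(\Delta-\rmi kv)}g$ when $v$ is bounded. This is a semigroup in $T$, and $\av{g_1Kg_2}=\av{g_2Kg_1}$. For real $k$ we have $|K(k,T)g|\le e^{T\Delta}|g|$ and $K(-k,T)=K(k,T)^*$.

\begin{Lemma}\label{L:basic}
\begin{enumerate}
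\item If $D<\infty$, then $\E F_T=0$, $\E F_T^2\le2DT$, $\E F_T^2/T\to2D$ as $T\to\infty$, and $cD\le\E F_1^2\le\ell^2$.
\item If $v\in L^q(\Omega)$ with $q\ge1$ and $q>d/2$, then $\sqrt D+\ell\le C_q\|v\|_{L^q}$.
\item If $d=1$, then $\ell^2\le CD$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For bounded $v$,
\[
\E F_T^2=2\int_0^T(T-s)\av{ve^{s\Delta}v}\rmd s=2\sum_{n\ge1}\frac{\av{v\psi_n}^2}{\mu_n}\Big(T-\frac{1-e^{-\mu_nT}}{\mu_n}\Big).
\]
In general, apply this to $e^{\epsilon\Delta}v$. As $\epsilon\to0$, the corresponding functionals converge to $F_T$ in $L^1(\PP)$ and are Cauchy in $L^2(\PP)$. So the series for $\E F_T^2$ remains valid, and (i) follows.

For (ii), the bound \eqref{E:heat} gives $\beta:=\int_0^1\|e^{s\Delta}|v|\|_{L^\infty}\rmd s\le C_q\|v\|_{L^q}$. The Markov property gives $\ell^2\le2\beta^2$. Moreover $cD\le\int_0^1\av{ve^{s\Delta}v}\rmd s\le\beta\|v\|_{L^1}$.

For (iii), let $-\Phi''=v$ with Neumann conditions and $\av\Phi=0$. Then $D=\|\Phi'\|^2$ and $|\Phi|\le C\sqrt D$. By It\^o's formula, $F_T+\Phi(Y_T)-\Phi(Y_0)$ is a martingale. For $T\le1$ its second moment under $\PP_y$ is $2\int_0^Te^{s\Delta}(\Phi'^2)(y)\rmd s\le CD$, by \eqref{E:heat}.
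\end{proof}

\subsection{Definition of the approximate solution}

Assume that $D$ and $\ell$ are finite. Proposition \ref{P:spec} will show that, for complex $k$ with $|k|\ell$ small, $K(k,T)$ has a simple leading eigenvalue $e^{T\lambda(k)}$. Its spectral projection is $P(k)g=\phi(k)\av{\phi(k)g}$, where $\phi(k)\in L^\infty(\Omega)$ and $\phi(0)=1$. Moreover $\Lambda(k):=\lambda(k)+Dk^2=O(k^3)$. We define $B_n$ and $G_n$ by
\begin{equation}\label{E:Gn}
e^{T\Lambda(\epsilon k)/\epsilon^2}P(\epsilon k)=\sum_{n\ge0}\epsilon^nB_n(k,T),\qquad \widehat{G_n(T)f}(k)=e^{-\nu_{td}k^2T}B_n(k,T)\hat f(k).
\end{equation}
Thus $B_n$ is the polynomial that collects the monomials of order $n$ in $e^{T\Lambda(k)}P(k)$. In terms of the moments $m_j(y)=\int X^jf(X,y)\rmd X$, we set
\begin{equation}\label{E:uapp}
\hat u_\app(k,T)=e^{-\nu_{td}k^2T}\sum_{n+j\le N}\frac{(-\rmi k)^j}{j!}B_n(k,T)m_j,\qquad u_\rem=u-u_\app.
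\end{equation}
The sum consists of the monomials of order at most $N$ in $e^{T\Lambda(k)}\phi(k)\av{\phi(k)\hat f(k)}$. It therefore depends on $f$ only through the first $N+1$ Taylor coefficients of the scalar function $\av{\phi(k)\hat f(k)}$.

For bounded $v$, let $-\Delta\Phi=v$ with $\av\Phi=0$. Matching powers of $k$ in $(\Delta-\rmi kv)\phi=\lambda\phi$ gives
\begin{equation}\label{E:r}
\phi(k)=1-\rmi k\Phi+O(k^2),\qquad\Lambda(k)=\rmi rk^3+O(k^4),\qquad r=\av{v\Phi^2}.
\end{equation}
Put $\varphi_j(\xi)=(4\pi\nu_{td})^{-1/2}\partial_\xi^je^{-\xi^2/(4\nu_{td})}$. For $N=1$ and $\xi=X/\sqrt T$ we then have
\[
u_\app=\frac{M}{\sqrt T}\varphi_0(\xi)-\frac1T\Big[\big(\av{m_1+\Phi m_0}+M\Phi(y)\big)\varphi_1(\xi)+Mr\varphi_3(\xi)\Big].
\]
For Poiseuille flow $v=1-2|y|^2$ in the unit disc, $\Phi=\frac1{12}-\frac14|y|^2+\frac18|y|^4$, so $D=\frac1{48}$ and $r=\frac1{2880}$.

\subsection{Separation into low wavenumbers and the rest}\label{S:sep}

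Two reductions simplify the proof of Theorem \ref{T:main}. First, $S_\nu$, $G_n$ and $u_\app$ are obtained from their values at $\nu=0$ by applying $e^{\nu^2T\partial_X^2}$, which is a contraction on every $L^p$. Second, the theorem is invariant under dividing $X$, $v$ and $\nu$ by the same positive number. We may therefore assume
\begin{equation}\label{E:norm}
\nu=0,\qquad\ell=1,\qquad\tau:=T/T_*=DT\ge1.
\end{equation}
By Lemma \ref{L:basic}(i), we then have $D\le C$.

Let $\rho$ be the constant of Proposition \ref{P:spec}. Fix an even smooth cutoff $0\le\theta\le1$ that equals $1$ for $|k|\le\rho/8$ and $0$ for $|k|\ge\rho/4$. We split
\begin{equation}\label{E:split}
S(T)=S_\low(T)+\mathcal E(T),
\end{equation}
where $S_\low(T)$ has the multiplier $\theta(k)e^{T\lambda(k)}P(k)$.

\section{The approximate solution via the leading eigenvalue}\label{S:low}

The goal of this section is Proposition \ref{P:low}, which compares $S_\low$ with the expansion. The main point is to keep all constants independent of $v$, including when $D$ is much smaller than $\ell^2$.

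\subsection{Exponential moments of the displacement}

We begin with a probabilistic form of the John--Nirenberg inequality \cite{JN}, proved in the usual way.

\begin{Lemma}\label{L:JN}
Let $a>0$. Suppose that, for each $T\in[0,1]$, $\PP_y(|F_T|>a)\le\frac13$ for a.e.\ $y$. Then for $T\in[0,1]$, $n\ge1$, and a.e.\ $y$,
\[
\PP_y(|F_T|>2na)\le3\cdot2^{-n}\,\PP_y(|F_T|>a).
\]
\end{Lemma}

\begin{proof}
Let $F^*=\max_{s\le T}|F_s|$. Let $\sigma_{n,j}$ be the first time in $2^{-j}T\mathbb N$ at which $|F|>2na$. These times take countably many positive values, at each of which $Y$ has a density, so exceptional null sets of starting points play no role.

The Markov property at $\sigma_{1,j}$ gives $\PP_y(|F_T|>a)\ge\frac23\PP_y(\sigma_{1,j}\le T)$. Letting $j\to\infty$,
\begin{equation}\label{E:JN1}
\PP_y(F^*>2a)\le\tfrac32\PP_y(|F_T|>a)\le\tfrac12.
\end{equation}
Suppose now that $F^*>2(n+1)a$. By continuity, for all large $j$ we have $\sigma_{n,j}\le T$ and $\max_{s\le1}|F_{\sigma_{n,j}+s}-F_{\sigma_{n,j}}|>2a$. Fatou's lemma, the Markov property, and \eqref{E:JN1} with $T=1$ then give $\PP_y(F^*>2(n+1)a)\le\frac12\PP_y(F^*>2na)$. Iterate this and use \eqref{E:JN1}.
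\end{proof}

If $\ell=1$, Chebyshev's inequality allows $a=2$ and gives $\PP_y(|F_T|>4n)\le2^{-n}\E_yF_T^2$. Since $e^{4/10}<2$, summing over $n$ yields
\begin{equation}\label{E:exp}
\E_y\big[F_T^2e^{|F_T|/10}\big]\le C\,\E_yF_T^2\le C,\qquad0\le T\le1.
\end{equation}

\subsection{Spectral decomposition}

\begin{Proposition}\label{P:spec}
Suppose that $D<\infty$ and $\ell=1$. There is $\rho>0$, depending only on $\Omega$, and there are holomorphic functions $\lambda(k)\in\mathbb C$ and $\phi(k)\in L^\infty(\Omega)$ on $|k|<\rho$, with $\phi(0)=1$, $\av{\phi^2}=1$ and $\|\phi\|_{L^\infty}\le C$, such that the following hold with $P(k)g=\phi(k)\av{\phi(k)g}$.
\begin{enumerate}
\item $K(k,T)P(k)=P(k)K(k,T)=e^{T\lambda(k)}P(k)$ and $\|K(k,T)(1-P(k))\|\le Ce^{-\mu_1T/2}$ for all $T\ge0$.
\item $\Lambda(k)=\lambda(k)+Dk^2$ satisfies $|\Lambda(k)|\le CD|k|^3\le\frac14D|k|^2$.
\end{enumerate}
\end{Proposition}

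\begin{proof}
We decrease $\rho$ finitely many times in the course of the proof. Let $|k|<1/20$ and $T\le1$. By \eqref{E:exp} and the Cauchy--Schwarz inequality, formula \eqref{E:K} is a convergent power series in $k$, and
\[
|K(k,T)g(y)-e^{T\Delta}g(y)|\le C|k|\,(\E_yF_T^2)^{1/2}\big(e^{T\Delta}|g|^2(y)\big)^{1/2}.
\]
Hence $\|K(k,T)-e^{T\Delta}\|\le C|k|$. By \eqref{E:heat}, $K:=K(k,1)$ is bounded and holomorphic as a map $L^2(\Omega)\to L^\infty(\Omega)$. Using also $\E F_1=0$ and $\E F_1^2\le2D$, we obtain
\begin{equation}\label{E:K1}
\|K1-1\|\le C|k|\sqrt D,\qquad|\av{K1}-1|\le CD|k|^2.
\end{equation}

The self-adjoint operator $e^\Delta$ has the simple eigenvalue $1$, and the rest of its spectrum lies in $[0,e^{-\mu_1}]$. By analytic perturbation theory \cite[Chapter VII, \S1]{Kato}, for $|k|<\rho$ the operator $K$ has a simple eigenvalue $e^{\lambda(k)}=1+O(|k|)$, with holomorphic Riesz projection $P(k)=\Pi+O(|k|)$. In particular $\|K(1-P)\|\le e^{-\mu_1}+C|k|\le e^{-\mu_1/2}$. Since $K$ is symmetric, $P$ has the stated form with $\phi=P1/\av{P1}^{1/2}$. The identity $\phi=e^{-\lambda}K\phi$ gives the assertions in $L^\infty$.

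Each $K(k,T)$ commutes with $K$, hence with $P$, and so it multiplies $\phi$ by a scalar. This scalar is multiplicative in $T$ and equals $1+O(|k|)$ for $T\le1$. It must therefore be $e^{T\lambda}$. Writing $T$ as an integer plus a number in $[0,1)$ completes the proof of (i).

For (ii), write $\phi/\av\phi=1+w$ with $\av w=0$. Applying $1-\Pi$ and $\Pi$ to the eigenvalue equation gives
\[
e^\lambda w-(1-\Pi)Kw=(1-\Pi)(K1-1),\qquad e^\lambda=\av{K1}+\av{w\,(K1-1)}.
\]
Since $\|(1-\Pi)Kw\|\le(e^{-\mu_1}+C|k|)\|w\|$, the first equation and \eqref{E:K1} give $\|w\|\le C|k|\sqrt D$. The second then gives $|\lambda|\le CD|k|^2$.

By (i), $\E e^{-\rmi kF_T}=e^{T\lambda}\av\phi^2+O(e^{-\mu_1T/2})$ uniformly on the disc. Differentiating twice at $k=0$ yields $\E F_T^2=-T\lambda''(0)+O(1)$, so $\lambda''(0)=-2D$ by Lemma \ref{L:basic}(i). Thus $\Lambda(k)/(Dk^2)$ is holomorphic, is bounded by $C$, and vanishes at the origin. Schwarz's lemma proves (ii).
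\end{proof}

\subsection{Bounds on the low wavenumber part}

For the rest of this section we assume \eqref{E:norm}. If $B$ is an integral operator on $\Omega$, then $|B|$ denotes the essential supremum of the modulus of its kernel.

\begin{Lemma}\label{L:ker}
Consider the following multipliers $b(k)$ and integers $s$:
\[
\theta e^{T\lambda}P\quad(s=0),\qquad k^je^{-\tau k^2}B_n\quad(s=n+j),\qquad\theta e^{T\lambda}P-e^{-\tau k^2}\sum_{n\le N}B_n\quad(s=N+1).
\]
Each is the Fourier transform of a kernel $g(X,y,y')$ satisfying
\[
|g(X,y,y')|\le\frac{C^{s+1}(s+1)^{s/2}}{\tau^{(s+1)/2}\,(1+X^2/\tau)}.
\]
\end{Lemma}

\begin{proof}
By Proposition \ref{P:spec}, $|e^{T\Lambda(\epsilon k)/\epsilon^2}P(\epsilon k)|\le Ce^{\tau|k|^2/4}$ whenever $|\epsilon k|<\rho$. Cauchy's estimate in $\epsilon$ gives
\[
|B_n(k,T)|\le C(|k|/\rho)^ne^{\tau|k|^2/4},\qquad k\in\mathbb C.
\]
Summing geometric series, we see that $C(16|k|/\rho)^{N+1}e^{\tau|k|^2/4}$ bounds $|\sum_{n>N}B_n|$ for $|k|\le\rho/2$, and bounds $|\sum_{n\le N}B_n|$ for $|k|\ge\rho/16$. The third multiplier equals
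\[
\theta\,e^{-\tau k^2}\sum_{n>N}B_n-(1-\theta)\,e^{-\tau k^2}\sum_{n\le N}B_n.
\]
If $k$ is real and $|z-k|\le\rho/(16\sqrt\tau)$, then $|e^{-\tau z^2}|e^{\tau|z|^2/4}\le Ce^{-\tau k^2/2}$. Cauchy's estimate on these discs and the product rule therefore give, in all three cases,
\[
|b(k)|+\tau^{-1}|b''(k)|\le C^{s+1}(|k|+\tau^{-1/2})^se^{-\tau k^2/2},\qquad k\in\R.
\]
The integral of the right side is at most $C^{s+1}(s+1)^{s/2}\tau^{-(s+1)/2}$, after enlarging $C$. Since $(1+X^2/\tau)g$ has Fourier transform $b-\tau^{-1}b''$, the lemma follows.
\end{proof}

\begin{Proposition}\label{P:low}
For $1\le p\le\infty$ we have $\|S_\low(T)\|_{p\to p}\le C$ and
\[
\Big\|S_\low(T)-\sum_{n\le N}G_n(T)\Big\|_{p\to p}\le\Big(\frac{C(N+1)}\tau\Big)^{\frac{N+1}2}.
\]
If $(1+|X|)^Nf\in L^1$ and $\Gamma=(C(N+1))^{\frac{N+1}2}\tau^{-\frac12(1-\frac1p)}$, then
\[
\|S_\low(T)f-u_\app(T)\|_p\le\Gamma\iint\omega^N\min\{1,\omega\}|f|\rmd X\rmd y.
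\]
\end{Proposition}

\begin{proof}
The first two bounds follow from Lemma \ref{L:ker} and Young's inequality. The same lemma gives
\[
\Big\|S_\low f-\sum_{n\le N}G_nf\Big\|_p\le\Gamma\tau^{-(N+1)/2}\|f\|_1.
\]
This is of the required form, because $\tau^{-1/2}\le\min\{1,\omega\}$.

Let $g_n$ be the kernel of $G_n$. By \eqref{E:uapp}, $u_\app$ is obtained from $\sum_{n\le N}G_nf$ by replacing $g_n(X-X',y,y')$ with its Taylor polynomial of degree $N-n$ in $X'$. We measure kernels by the $L^p(\mathrm dX)$ norm of their supremum over $y,y'$. By Lemma \ref{L:ker}, $\partial_X^jg_n$ has norm at most $\Gamma\tau^{-(n+j)/2}$ for $n+j\le N+1$. Taylor's formula can be applied with either $N-n+1$ or $N-n$ derivatives. It bounds the norm of the error in this replacement by
\[
\Gamma\min\big\{\tau^{-\frac{N+1}2}|X'|^{N+1-n},\ 2\tau^{-\frac N2}|X'|^{N-n}\big\}\le2\Gamma\,\omega(X')^N\min\{1,\omega(X')\}.
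\]
Integrate against $|f(X',y')|$, sum over $n$, and enlarge $C$.
\end{proof}

\section{Decay of the remainder via a comparison of wavenumbers}\label{S:rem}

This section shows that the operator $\mathcal E(T)$ in \eqref{E:split} is exponentially small on every $L^p$. In the first two subsections, $v$ is an arbitrary real element of $L^1(\Omega)$ and all wavenumbers are real.

\subsection{Trading wavenumber for time}

\begin{Lemma}\label{L:key}
For $k\ne0$, $\eta\in\R$ and $T>0$,
\[
\|K(k+\eta,T)K(k-\eta,T)-K(k,2T)\|\le4|\eta/k|.
\]
\end{Lemma}

\begin{proof}
Let $W$ be a bounded real function on $\Omega$ and let $a,b>0$. We first claim that
\begin{equation}\label{E:ab}
\|e^{a\Delta-\rmi W}-e^{b\Delta-\rmi W}\|\le\frac{|a-b|}{2\sqrt{ab}}.
\end{equation}
Take unit vectors $g,h\in L^2(\Omega)$, and put $g(s)=e^{s(a\Delta-\rmi W)}g$ and $h(s)=e^{s(b\Delta+\rmi W)}h$. The energy identity gives
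\[
\int_0^1\|\nabla g(s)\|^2\rmd s\le\frac1{2a},\qquad\int_0^1\|\nabla h(s)\|^2\rmd s\le\frac1{2b}.
\]
When we differentiate the inner product $(g(s),h(1-s))$, the terms containing $W$ cancel. Hence
\[
\big((e^{a\Delta-\rmi W}-e^{b\Delta-\rmi W})g,h\big)=(b-a)\int_0^1\big(\nabla g(s),\nabla h(1-s)\big)\rmd s,
\]
and \eqref{E:ab} follows.

Now let $v$ be bounded and $|\epsilon|\le\frac12$. Taking $a=T$, $b=(1+\epsilon)T$ and $W=(1+\epsilon)Tkv$ in \eqref{E:ab}, we find
\begin{equation}\label{E:trade}
\big\|K((1+\epsilon)k,T)-K(k,(1+\epsilon)T)\big\|\le|\epsilon|.
\end{equation}
If bounded profiles converge to $v$ in $L^1$, their functionals converge to $F_T$ in $L^1(\PP)$, and the operators \eqref{E:K} converge weakly. So \eqref{E:trade} holds for every $v\in L^1$.

If $|\eta/k|\le\frac12$, apply \eqref{E:trade} with $\epsilon=\pm\eta/k$. All the operators involved are contractions, and $K(k,(1+\epsilon)T)K(k,(1-\epsilon)T)=K(k,2T)$. This gives the bound $2|\eta/k|$. If $|\eta/k|>\frac12$, the trivial bound $2$ suffices.
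\end{proof}

\subsection{Splitting of the paths}

\begin{Proposition}\label{P:split}
Suppose that $\|K(\eta,T_1)\|\le\frac12$ for some $\eta>0$ and $T_1>0$.
\begin{enumerate}
\item For $|k|\ge16\eta$ and $T\ge0$ we have $\|K(k,T)\|\le\frac43(\frac34)^{T/(2T_1)}$.
\item For $T\ge1$ and $f\in L^1$ we can write $S(T)f=f_1+f_2$, with
\[
\|f_1\|_2\le C\sqrt\eta\,\|f\|_1,\qquad\|f_2\|_1\le C(\tfrac58)^{(T-1)/(2T_1)}\|f\|_1.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Z=F_{T_1}-(F_{2T_1}-F_{T_1})$ be the difference between two consecutive displacements. We write $S(2T_1)=Q+R$, where
\begin{align*}
Qf(X,y)&=\E_y\big[\sin^2(\eta Z/2)\,f(X-F_{2T_1},Y_{2T_1})\big],\\
Rf(X,y)&=\E_y\big[\cos^2(\eta Z/2)\,f(X-F_{2T_1},Y_{2T_1})\big].
\end{align*}
By the Markov property, $\E_y[e^{\mp\rmi\eta Z}e^{-\rmi kF_{2T_1}}g(Y_{2T_1})]=K(k\pm\eta,T_1)K(k\mp\eta,T_1)g(y)$. The multipliers of $Q$ and $R$ are therefore
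\begin{align*}
\hat Q(k)&=\frac14\sum_\pm\big[K(k,2T_1)-K(k\pm\eta,T_1)K(k\mp\eta,T_1)\big],\\
\hat R(k)&=\frac14\sum_\pm\big[K(k,2T_1)+K(k\pm\eta,T_1)K(k\mp\eta,T_1)\big].
\end{align*}
Lemma \ref{L:key} controls $\hat Q$. The weight defining $R$ is nonnegative, so $|\hat R(k)g|\le\hat R(0)|g|$ pointwise. Thus
\begin{equation}\label{E:QR}
\|\hat Q(k)\|\le\min\{1,2\eta/|k|\},\qquad\|\hat R(k)\|\le\|\hat R(0)\|\le\tfrac12+\tfrac12\|K(\eta,T_1)\|^2\le\tfrac58.
\end{equation}
For $|k|\ge16\eta$ it follows that $\|K(k,2T_1)\|\le\frac34$, which proves (i).

For (ii), write $T=1+2nT_1+s$ with $0\le s<2T_1$. Telescoping $S(2T_1)^n-R^n$ gives $S(T)f=f_1+f_2$, where
\[
f_1=S(s)\sum_{j=0}^{n-1}S(2T_1)^{n-1-j}QR^jS(1)f,\qquad f_2=S(s)R^nS(1)f.
\]
Let $\bar f(y)=\int|f(X,y)|\rmd X$. By \eqref{E:heat}, $\|K(k,1)\hat f(k)\|\le\|e^\Delta\bar f\|\le C\|f\|_1$ for every $k$. Hence \eqref{E:QR} gives
\[
\|\hat f_1(k)\|\le C\min\{1,2\eta/|k|\}\|f\|_1,
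\]
and the bound on $f_1$ follows from Plancherel's theorem. Finally, $R$ and $S(1)$ preserve positivity, so
\[
\|f_2\|_1\le\iint R^nS(1)|f|\rmd X\rmd y=\av{\hat R(0)^ne^\Delta\bar f}\le C(\tfrac58)^n\|f\|_1.\qedhere
\]
\end{proof}

\subsection{Bounds on $\mathcal E(T)$ and proof of Theorem \ref{T:main}}

\begin{Proposition}\label{P:high}
Assume \eqref{E:norm}. Then $\|\mathcal E(T)\|_{p\to p}\le Ce^{-c\tau}$ for $1\le p\le\infty$.
\end{Proposition}

\begin{proof}
{\bf Step 1: The case $p=2$.} Put $\eta=\rho/128$. By Proposition \ref{P:spec},
\[
\|K(\eta,T)\|\le Ce^{-3DT\eta^2/4}+Ce^{-\mu_1T/2}.
\]
Since $D\le C$, the hypothesis of Proposition \ref{P:split} holds with $T_1=C_1/D$, where $C_1$ depends only on $\Omega$. Consequently $\|K(k,T)\|\le Ce^{-c\tau}$ for $|k|\ge\rho/8$. The multiplier of $\mathcal E(T)$ is $(1-\theta)K+\theta K(1-P)$, and its second term is bounded by Proposition \ref{P:spec}(i). This proves the case $p=2$.

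{\bf Step 2: The case $p=1$.} By Proposition \ref{P:low}, $\mathcal E(T)$ is bounded on $L^1$ uniformly for $\tau\ge1$. We may thus assume that $\tau\ge2$ and $T\ge2$. Any integrable function is a sum of pieces supported in disjoint slabs of length two. By translation invariance, it is enough to treat $f$ supported in $|X|\le1$ with $\|f\|_1=1$.

Proposition \ref{P:spec}(i) implies $\mathcal E(T)=\mathcal E(T/2)S(T/2)$. By Proposition \ref{P:split}(ii), $S(T/2)f=f_1+f_2$ with $\|f_1\|_2\le C$ and $\|f_2\|_1\le Ce^{-c\tau}$. We apply Step 1 to $f_1$ and the boundedness on $L^1$ to $f_2$. For every $L\ge2$ this gives
\begin{equation}\label{E:in}
\iint_{|X|\le L}|\mathcal E(T)f|\rmd X\rmd y\le C\sqrt L\,e^{-c\tau}.
\end{equation}
In the region $|X|>L$ we estimate $S(T)f$ and $S_\low(T)f$ separately. The Markov property at time one, \eqref{E:heat} and Lemma \ref{L:basic}(i) give $\E_yF_T^2\le2+C\,\E F_{T-1}^2\le C\tau$. By reversibility and Chebyshev's inequality,
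\[
\iint_{|X|>L}|S(T)f|\rmd X\rmd y\le\iint|f(X,y)|\,\PP_y(|X+F_T|>L)\rmd X\rmd y\le\frac{C\tau}{L^2}.
\]
By Lemma \ref{L:ker}, the corresponding integral of $|S_\low(T)f|$ is at most $C\sqrt\tau/L$. Choosing $L=2e^{c\tau}$, with $c$ as in \eqref{E:in}, proves the case $p=1$ with a smaller $c$.

{\bf Step 3: General $p$.} The operator $P(k)$ is symmetric. Hence the transpose of $S_\low(T)$, like that of $S(T)$, is its conjugate by $X\mapsto-X$. The case $p=\infty$ follows from Step 2 by duality, and the remaining cases follow by interpolation.
\end{proof}

Inserting Propositions \ref{P:low} and \ref{P:high} into \eqref{E:split} proves both parts of Theorem \ref{T:main} under \eqref{E:norm}. By the reductions in \S\ref{S:sep}, the proof of Theorem \ref{T:main} is complete.

\section{Optimality of the rates and of the hypotheses}\label{S:opt}

We now drop the normalization \eqref{E:norm}.

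\subsection{Proof of Theorem \ref{T:opt}(i)}

By duality, the assumed bound also holds on $L^\infty$. Let $b^2=240DT_0$ and $T_0\le T\le T_0+1$, so that $T\le2T_0$. Apply both operators to the indicator function of $\{|X|>b\}$, and evaluate at points with $|X|\le b/2$. Chebyshev's inequality for the Gaussian gives, for a.e.\ $y$,
\[
\PP_y\big(|F_T|>\tfrac32b\big)\le\frac1{10}+\frac{8DT}{b^2}\le\frac16.
\]
For $0<s\le1$, write $F_s=F_{s+T_0}-(F_{s+T_0}-F_s)$. The Markov property at time $s$ yields $\PP_y(|F_s|>3b)\le\frac13$. Lemma \ref{L:JN} then gives $\PP_y(|F_s|>6nb)\le2^{-n}$ for all $n\ge1$. Hence $\ell^2\le Cb^2$, that is, $T_*\le CT_0$. \qed

\subsection{Proof of Theorem \ref{T:opt}(ii)}

Here $c'$ and $C'$ depend on $D$, $m$ and $n$. Let $k_T=(2\nu_{td}T)^{-1/2}\le1$. For $|k|\le k_T$ we have $e^{-\nu^2k^2T}\ge e^{-1/2}$ and
\[
\|K(k,T)1\|\ge\E\cos(kF_T)\ge1-k^2DT\ge\tfrac12.
\]
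So every $f$ that is independent of $y$ satisfies
\begin{equation}\label{E:lower}
\|S_\nu(T)f\|_2^2\ge c'\int_{|k|\le k_T}|\hat f(k)|^2\rmd k.
\end{equation}
We apply this to two $(n+1)$-dimensional spaces of data.

The first consists of the functions $f(X)=g(k_TX)$, where $g$ ranges over a fixed $(n+1)$-dimensional space of real Schwartz functions with $\hat g$ supported in $[-1,1]$. Since $\|f\|_{L^2(m)}\le C'k_T^{-m}\|f\|_2$, inequality \eqref{E:lower} gives $\|S_\nu(T)f\|_2\ge c'k_T^m\|f\|_{L^2(m)}$.

The second consists of the functions $f=\sum_{j\le n}q_j\partial_X^je^{-X^2}$. By the equivalence of norms on polynomials of degree at most $n$, the integral in \eqref{E:lower} is at least $c'\sum_jq_j^2k_T^{2j+1}$. Hence $\|S_\nu(T)f\|_2\ge c'k_T^{n+1/2}\|f\|_{L^2(m)}$.

As $\dim V=n$, each of the two spaces contains some $f\ne0$ with $S_\nu(T)f\perp V$. For such $f$, the distance from $S_\nu(T)f$ to $V$ is $\|S_\nu(T)f\|_2$. Taking the better of the two bounds proves the claim. \qed

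\subsection{Proof of Theorem \ref{T:opt}(iii)}

Put $\gamma(k)=e^{-\nu_{td}k^2(1+T)}$. Let $\mathcal H_Nu$ have as its Fourier transform $\gamma$ times the Taylor polynomial of degree $N$ of $\hat u/\gamma$ at $k=0$. This is the projection onto the functions $\varphi_j(X/\sqrt{1+T})$, $j\le N$, that preserves moments up to degree $N$. The approximate solution of \cite[\S2]{BCW} is
\[
\tilde u=\Pi\mathcal H_Nu+(1-\Pi)\mathcal H_{N+1}u.
\]
The condition $m>N+\frac32$ ensures that all the moments involved are finite.

By Proposition \ref{P:spec}(i) and Cauchy's estimates, the Taylor coefficients of $\hat u/\gamma$ up to degree $N+1$ agree, up to exponentially small errors, with those of
\begin{equation}\label{E:h}
e^{\nu_{td}k^2}e^{T\Lambda(k)}P(k)\hat f(k).
\end{equation}
The expansion of \eqref{E:h} consists of monomials $T^ak^b$ with $b\ge3a$. A monomial of order $q=b-2a$ has degree $b\le3q$, and its product with $\gamma$ has $L^2$ norm comparable to $T^{-1/4-q/2}$.

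For $q\le n$, let $\hat w_q$ be $\gamma$ times the sum of the monomials of order at most $q$. Expanding the factor $e^{\nu_{td}k^2}$ shows that $w_q$ differs by $O(T^{-1/4-(q+1)/2})$ from the function \eqref{E:uapp} with $q$ in place of $N$. Since $n\le N+1$, Theorem \ref{T:main}(ii) and dominated convergence give
\[
\|u-w_{n-1}\|_2=O(T^{-1/4-n/2}),\qquad\|u-w_n\|_2=o(T^{-1/4-n/2}).
\]

Monomials of order less than $n$ have degree at most $3(n-1)\le N$, so all of them are retained in $\tilde u$. Thus $\tilde u-w_{n-1}$ consists of finitely many terms of order at least $n$ and an exponentially small error. This proves the upper bound.

For the lower bound, note that the Fourier transform of $\av{w_n-\tilde u}$ is $\gamma$ times a polynomial of degree at most $3n$. Since $3n>N$, its coefficient of $k^{3n}$ is $M(\rmi rT)^n/n!$. Substitute $k=s/\sqrt{1+T}$. In $L^2(e^{-2\nu_{td}s^2}\mathrm ds)$, the function $s^{3n}$ has positive distance from the polynomials of lower degree. So $\|w_n-\tilde u\|_2$ is at least a positive multiple of $|M||r|^nT^{-1/4-n/2}$, and the lower bound follows. \qed

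\subsection{Proof of Theorem \ref{T:iff}}

{\bf Proof of (i).} As in \S\ref{S:sep}, we may take $\nu=0$. Let $F^\epsilon$, $K^\epsilon$ and $D^\epsilon$ correspond to the bounded profile $e^{\epsilon\Delta}v$. Let $\delta_\epsilon$ be the value of $D$ for the profile $v-e^{\epsilon\Delta}v$. Then $D^\epsilon\to D$ and $\delta_\epsilon\to0$ as $\epsilon\to0$. For $T\ge1$, Lemma \ref{L:basic}(i) and \eqref{E:heat} give
\[
|\av{g_1(K-K^\epsilon)(k,T)g_2}|\le|k|\,\E\big[|F_T-F_T^\epsilon|\,|g_1(Y_0)g_2(Y_T)|\big]\le C|k|\sqrt{T\delta_\epsilon}\,\|g_1\|\|g_2\|.
\]
By Proposition \ref{P:spec}, $K^\epsilon(s/\sqrt T,T)\to e^{-D^\epsilon s^2}\Pi$ in norm as $T\to\infty$. Letting $\epsilon\to0$, we conclude that
\begin{equation}\label{E:clt}
\lim_{T\to\infty}\|K(s/\sqrt T,T)-e^{-Ds^2}\Pi\|=0,\qquad s\in\R.
\end{equation}
Choose $s_0>0$ with $e^{-Ds_0^2}=\frac14$. Then there is $\eta_0>0$ such that $\|K(\eta,s_0^2/\eta^2)\|\le\frac12$ for $0<\eta\le\eta_0$. Proposition \ref{P:split}(i), with $\eta=\min\{\eta_0,|k|/16\}$, gives
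\begin{equation}\label{E:dom}
\|K(k,T)\|\le\tfrac43e^{-c'\min\{1,k^2\}T},
\end{equation}
where $c'>0$ depends on $v$.

Let $f\ge0$ be bounded with compact support, and let $z(T)$ be the difference between $S(T)f$ and the Gaussian. By \eqref{E:clt}, \eqref{E:dom}, Plancherel's theorem and dominated convergence, $T^{1/4}\|z(T)\|_2\to0$. Hence the $L^1$ norm of $z(T)$ on $|X|\le L\sqrt T$ tends to zero for each $L$. The solution and the Gaussian are nonnegative and have equal mass. So $\limsup\|z(T)\|_1$ is at most twice the mass of the Gaussian in $|X|>L\sqrt T$, which is arbitrarily small. The result extends to all $f\in L^1$ by linearity, density and contractivity.

{\bf Proof of (ii).} For $k>0$ set $h_k=\int_0^\infty e^{-s}K(k,s/k^2)1\rmd s$, so that $|h_k|\le1$. If $v$ is bounded, then
\[
k^2(h_k-1)=\Delta h_k-\rmi kvh_k.
\]
Testing with $\bar h_k$ and taking real parts gives $\|\nabla h_k\|\le k$. Now test with a finite linear combination $\zeta$ of the $\psi_n$, and use Poincar\'e's inequality. We obtain
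\begin{equation}\label{E:hk}
|\av{vh_k\zeta}|\le\|\nabla\zeta\|+2k\|\zeta\|,\qquad\|h_k-\av{h_k}\|\le Ck.
\end{equation}
When $v\in L^1$ is approximated by bounded profiles, the corresponding functions $h_k$ converge boundedly in measure. Since $\zeta$ is bounded, \eqref{E:hk} holds for every $v\in L^1$.

Taking Fourier transforms in the hypothesis shows that $\av{K(k,s/k^2)1}\to e^{-(\sigma-\nu^2)s}$ as $k\to0$, for each $s>0$. By dominated convergence, $\av{h_k}$ tends to a number $\alpha\in(0,1]$. By \eqref{E:hk}, $h_k\to\alpha$ boundedly in measure, and therefore $\alpha|\av{v\zeta}|\le\|\nabla\zeta\|$. Choosing $\zeta=\sum_{n=1}^J\mu_n^{-1}\av{v\psi_n}\psi_n$ and letting $J\to\infty$ gives $D\le\alpha^{-2}$. \qed

\end{document}
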